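\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}

\begin{document}
\begin{frontmatter}
\title{Sharp Scaling of Attractor Robustness in Critical Boolean Networks
with Scale-free In-degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constant factors, how often a state flip changes the
attractor of an unbiased random Boolean network with $N$ nodes and mean
in-degree two. If the in-degree has finite variance, as in the Kauffman model,
the probability is of order $\rho=N^{-1/3}$. For a power law with exponent
$\gamma=3$ it is of order $\rho=(\log N/N)^{1/3}$, and for $2<\gamma<3$ of
order $\rho=N^{-(\gamma-2)/(2\gamma-3)}$. The bounds hold simultaneously for
all attractors of a typical network. Networks with $\gamma\le3$ thus have a
larger frozen core than the Kauffman model and yet are less robust. We also
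prove that a node with $k$ inputs can shift some attractor with probability of
order $\rho+\sqrt{k/N}$. In this sense hubs at the natural degree cutoff are
more sensitive than ordinary nodes, by an unbounded factor, exactly when
$\gamma<4$.
\end{abstract}
\end{frontmatter}

\section{Introduction}
In Kauffman's picture of gene regulation a cell type is an attractor of a
Boolean network, and homeostasis is the return to that attractor after a
disturbance \cite{kauffman69}. For the random Boolean network (RBN) with $K=2$
inputs per node, it is proved that most nodes can be flipped without changing
the attractor \cite{luczak91,lynch95}. Fretter and Drossel \cite{fretter08}
argued heuristically that a flip changes the attractor with probability of
order $N^{-1/3}$. We know of no earlier proof of this rate.

Regulatory networks have broad degree distributions, which motivates the
scale-free random Boolean network (SFRBN) \cite{aldana03}. Kinoshita, Iguchi
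and Yamada \cite{kinoshita07} simulated networks with $N\le200$. They observed
that more nodes can shift an attractor in the SFRBN than in the RBN, and that
nodes with many inputs are the most sensitive. Scaling arguments later gave the
numbers of non-frozen and relevant nodes of the critical SFRBN, together with a
qualitative explanation of the role of hubs \cite{drossel09,moller13}.

In the present paper we prove matching upper and lower bounds for the shift
probability (Theorem 1) and for its dependence on the in-degree of the flipped
node (Theorem 2). The prediction $N^{-1/3}$ is the special case of finite
variance. To our knowledge the robustness exponents for $\gamma\le3$ and the
law for hubs have not been predicted before.

\section{Model}
The nodes $i=1,\dots,N$ are generated independently. Node $i$ has $k_i$ input
\emph{slots}, where $k_i$ has a fixed distribution $P(k)$. The \emph{source} of
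each slot is an independent uniformly chosen node. The truth table $f_i$ is
uniform among all Boolean functions of $k_i$ variables. The update is
synchronous:
\begin{equation}
\sigma_i(t+1)=f_i\big(\sigma_{i_1}(t),\dots,\sigma_{i_{k_i}}(t)\big).
\end{equation}
This is the uncorrelated wiring used in \cite{drossel09}. We take the critical
value $\langle k\rangle=2$. We assume that either $P$ has finite variance, or
$P(k)\asymp k^{-\gamma}$ for large $k$ with $2<\gamma\le3$.

Throughout, $N$ is large, $c$ and $C$ are positive constants depending only on
$P$, and $c_0$ is a sufficiently small such constant. We write $a\asymp b$ for
$cb\le a\le Cb$. We write $X\asymp_p b$ if for each $\varepsilon>0$ there is
$C_\varepsilon$ such that
$\PP(b/C_\varepsilon\le X\le C_\varepsilon b)\ge1-\varepsilon$ for all large
$N$. The falling factorial is denoted by $(m)_a$.

The \emph{robustness} $R_s$ of an attractor is the probability of returning to
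it when a uniformly chosen node is flipped at a uniformly chosen state of the
attractor. A node is \emph{active} if its flip leads to a different attractor
from some state of some attractor. It is \emph{fragile} if this happens from
every state of every attractor. Let $N_{\rm act}$ and $N_{\rm fr}$ count these
nodes. Every attractor satisfies
\begin{equation}\label{sandwich}
N_{\rm fr}/N\le1-R_s\le N_{\rm act}/N .
\end{equation}

Our question is the following: \emph{how do these quantities depend on $N$ and
on the tail of $P$?} The answer is expressed through
\begin{equation}
\delta(u)=\tfrac12\sum_{k\ge2}P(k)\,k\,[1-(1-u)^{k-1}],\qquad 0\le u\le1 .
\end{equation}
This function is increasing and concave, and $\delta(0)=0$. Define $n_*$ and
$\rho$ by
\begin{equation}
n_*\,\delta(n_*/N)^2=1,\qquad \rho=n_*^{-1/2}=\delta(n_*/N).
\end{equation}
For $0<u\le1/2$ the derivative
$\delta'(u)=\frac12\sum P(k)k(k-1)(1-u)^{k-2}$ is of order $1$, $\log(1/u)$ or
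$u^{\gamma-3}$ in the three cases below. Hence $u\delta'(u)\asymp\delta(u)$,
and the orders of magnitude are as follows.
\begin{center}
\begin{tabular}{lccc}
\hline
 & $\delta(u)$ & $n_*$ & $\rho$\\
\hline
finite variance & $u$ & $N^{2/3}$ & $N^{-1/3}$\\
$\gamma=3$ & $u\log(1/u)$ & $(N/\log N)^{2/3}$ & $(\log N/N)^{1/3}$\\
$2<\gamma<3$ & $u^{\gamma-2}$ & $N^{(2\gamma-4)/(2\gamma-3)}$
 & $N^{-(\gamma-2)/(2\gamma-3)}$\\
\hline
\end{tabular}
\end{center}
Concavity also gives
\begin{equation}\label{concave}
n_*/N\le C\rho,\qquad \delta(x/N)\le\rho\max(1,x/n_*).
\end{equation}

\section{Frozen Nodes under a Perturbation}
In this section we find nodes that stay frozen whatever is done to a given set
$A$ of $h$ nodes. We use the usual decimation of constant nodes
\cite{flyvbjerg88,kaufman05}, except that the nodes of $A$ are protected from
removal.

Suppose that values have been assigned to the nodes outside a set $W$. The
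\emph{residual rule} of a node consists of its slots with sources in $W$ and of
the table obtained by substituting the assigned values in its other slots. The
node is \emph{constant} if this table is constant. Start with all nodes in $W$.
As long as $W\setminus A$ contains a constant node, remove the one with the
smallest label and assign it its constant value. Call the final set $U_A$, and
put
\[
m=|U_A|,\qquad u=m/N .
\]
The complement of $U_\emptyset$ is the \emph{frozen core}.

A constant node stays constant, with the same value, under further removals.
The outcome therefore does not depend on the order of removal. Induction along
that order gives the following property.
\begin{quote}
(F) On every attractor the nodes outside $U_A$ have their assigned values. They
keep these values whatever the states in $U_A$ are.
\end{quote}

Let $B_u$ be binomial with parameters $(k,u)$, where $k$ has law $P$. A random
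table of $j$ variables is non-constant with probability $q_j=1-2^{1-2^j}$. Put
\[
\varphi(u)=\EE\,q_{B_u},\qquad p_j=\frac{\PP(B_u=j)\,q_j}{\varphi(u)},\qquad
d=\sum_{j\ge2}jp_j .
\]
We have $\PP(B_u=1)=2u(1-\delta(u))$, $\PP(B_u=2)=u^2\delta'(u)$ and
$\EE[B_u;B_u\ge2]=2u\delta(u)$. Moreover $q_0=0$, $q_1=1/2$, and
$j/16\le j/2-q_j\le j/2$ for $j\ge2$. Since $\EE B_u=2u$, it follows that
\begin{equation}\label{drift}
u\delta(u)/8\le u-\varphi(u)\le u\delta(u).
\end{equation}
Also $\varphi(u)\ge\frac12\PP(B_u\ge1)\ge cu$, so that
\begin{equation}\label{pj}
d\le C\delta(u),\qquad p_1\ge1-d,\qquad
p_2\asymp\delta(u)\quad\text{if }u\le1/2 .
\end{equation}

The \emph{record} of the decimation lists, for each step, the unprotected nodes
that are constant and their values. We call a residual rule \emph{ordinary} if
it has $j\ge1$ slots with probability $p_j$, independent uniform sources in
$U_A$, and a uniform non-constant table.

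\medskip\noindent\textbf{Lemma 1.} {\itshape
(a) Given the record, the nodes are independent, and those of $U_A\setminus A$
have ordinary residual rules. A node of $A$ has $B_u$ residual slots, with
uniform sources in $U_A$ and a uniform table. This remains true if the
decimation is first run with a larger protected set and then continued with
$A$.

(b) Let $\xi_1,\dots,\xi_{N-h}$ be independent and uniform on $[0,1]$, and let
$H(n)=\#\{i:\xi_i\le\varphi(n/N)\}$. Then $m$ is distributed as
$\max\{n\le N:h+H(n)\ge n\}$.}

\medskip\noindent\emph{Proof.}
For a fixed assignment with $|W|=n$, a node has $B_{n/N}$ residual slots,
uniform sources in $W$ and a uniform residual table. A given record fixes the
whole sequence of assignments. The event that this record occurs is therefore
an intersection of conditions on single nodes. There is no condition on the
nodes of $A$. For a node of $U_A\setminus A$, the condition is just that it is
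non-constant under the last assignment. This proves (a).

The same reasoning applies to a partial record. When $|W|$ goes from $n$ to
$n-1$, each non-constant unprotected node thus stays non-constant independently
with probability $\varphi((n-1)/N)/\varphi(n/N)$. The number of these nodes
evolves as $H(n)$. The decimation stops when $n-h-H(n)$ first vanishes. This
quantity is non-negative at $n=N$ and drops by at most one per step, which
gives (b). \hfill$\Box$

\medskip
Representations like (b) are familiar from epidemics and bootstrap percolation
\cite{janson12}. For another exact treatment of the number of non-frozen nodes,
see \cite{samuelsson06}.

For $0\le h\le c_0N$ define
\[
h_+=\max(h,1/\rho),\qquad x_h\,\delta(x_h/N)=h_+,\qquad
\delta_h=\delta(x_h/N).
\]
Then $x_h=n_*$ for $h\le1/\rho$. For all $h$ we have $\delta_h\ge\rho$ and
$x_h\delta_h^2\ge h_+\rho\ge1$. Both $x_h/N$ and $\delta_h$ are as small as we
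wish if $c_0$ is small.

\medskip\noindent\textbf{Lemma 2.} {\itshape
(a) $\PP(m>tx_h)\le C(t\,h_+\rho)^{-6}$ for $t\ge16$.

(b) $\PP(m\ge x_h/2)\ge c$. If $h\ge1/\rho$, this probability is also at least
$1-C/(h\rho)$.

(c) Let $h\le1$. Then $m\asymp_p n_*$. For each fixed $\varepsilon\in(0,1]$,
the probability that $\varepsilon n_*/2\le m\le\varepsilon n_*$ is bounded away
from zero.}

\medskip\noindent\emph{Proof.}
Put $D(n)=n-h-\EE H(n)$. By Lemma 1 we may take $m$ to be the largest $n$ with
$H(n)-\EE H(n)\ge D(n)$.

(a) For $n\ge16x_h$, (\ref{drift}) gives
$D(n)\ge n\delta_h/8-h\ge n\delta_h/16$. The process
$(H(n)-\EE H(n))/(1-\varphi(n/N))$ is a martingale in $n$, and $\varphi(1)<1$.
For $y\ge1$, a binomial variable with mean at most $2y$ has twelfth central
moment at most $Cy^6$. Doob's inequality gives
$\PP(y<m\le2y)\le C(y\delta_h^2)^{-6}$ for $y\ge16x_h$. Sum this over
$y=2^itx_h$, $i\ge0$.

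(b) At $n=\lceil x_h/2\rceil$ the variance of $H(n)$ is of order $x_h$. By
(\ref{drift}), $D(n)\le0.6h_+-0.9h\le\sqrt{x_h}$. The normal approximation
gives the first claim. If $h\ge1/\rho$, then $D(n)\le-0.3h$, and Chebyshev's
inequality bounds the probability of failure by $Cx_h/h^2\le C/(h\rho)$.

(c) We have $n_*\to\infty$, $n_*/N\to0$ and $\EE H(tn_*)/n_*\to t$. Thus
$(H(tn_*)-\EE H(tn_*))/\sqrt{n_*}$ converges on compact intervals to a standard
Brownian motion $\beta(t)$. The barrier $D(tn_*)/\sqrt{n_*}$ is at most $t$ for
$t\le1$, and at least $t/8-1$ for all $t$. Almost surely $\beta(t)>t$ for some
$t\in(0,1)$. Together with (a), this gives $m\asymp_pn_*$. The event
\[
\beta(3\varepsilon/4)>1,\qquad \beta(t)<t/8-2\quad\text{for all }t\ge\varepsilon
\]
has positive probability. It gives the last claim once (a) is used to discard
large $t$. \hfill$\Box$

\medskip
With $h=0$, part (c) confirms the exponents of \cite{drossel09} for
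independently drawn degrees and supplies the logarithm at $\gamma=3$.

We record two consequences. By (a), (\ref{concave}) and (\ref{pj}),
\begin{equation}\label{moments}
d\le C\rho\,(1+m/n_*),\qquad \EE(1+m/n_*)^5\le C\qquad(h\le1/\rho).
\end{equation}
By (a) and (b), there is a constant $M\ge16$ such that the event
$E_h=\{x_h/2\le m\le Mx_h\}$ satisfies
\begin{equation}\label{good}
\PP(E_h)\ge c,\qquad \PP(E_h)\ge1-C/(h\rho)\quad\text{if }h\ge1/\rho .
\end{equation}
We choose $c_0$ after $M$, so that $u$ and $d$ are small on $E_h$.

\section{Robustness of Attractors to Single and Multiple Flips}
\noindent\textbf{Theorem 1.} {\itshape
(a) For each node $v$,
\[
\PP(v\text{ is fragile})\asymp\PP(v\text{ is active})\asymp\rho .
\]

(b) Flip $h$ given nodes simultaneously, where $1\le h\le c_0N$. The
probability that this changes the attractor from some attractor state is of
order $\min(1,h\rho)$. So is the probability that it does so from every
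attractor state.

(c) $N_{\rm fr}\asymp_pN\rho$ and $N_{\rm act}\asymp_pN\rho$. Consequently,
with extrema taken over all attractors,
\[
\min(1-R_s)\asymp_p\rho,\qquad \max(1-R_s)\asymp_p\rho .
\]

(d) The expected number of active nodes outside the frozen core is at most
$C/\rho$, which is $o(N\rho)$.}

\medskip
By (F), a flip of nodes in $A$ acts only on the residual network on $U_A$. We
draw an arrow from the source of each residual slot to its owner. A node is an
\emph{ancestor} of a slot if a directed path, possibly of length zero, leads
from it to the source of that slot.

\subsection{Upper bounds}
Let $\G$ be the network on $U_A$ in which all $m$ nodes have independent
ordinary rules. A \emph{free slot} is an additional slot with an independent
uniform source.

\medskip\noindent\textbf{Lemma 3.} {\itshape
Take $j\ge1$ free slots in $\G$. A given node is among their ancestors with
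probability at most $3(\sqrt{j/m}+d)$. Two given nodes are both among their
ancestors with probability at most $8(j/m+d^2)$.}

\medskip\noindent\emph{Proof.}
Expose sources one at a time, beginning with the free slots. When a new node
$i$ is found, add its $J_i$ slots to the list. Let $Z$ be the number of nodes
found, and let $R$ be the number of exposures that hit a known node. Then
$R=j+\sum_i(J_i-1)$, the sum being over the nodes found. Wald's identity gives
$\EE R\le j+d\,\EE Z$.

For each $z<Z$, at least one exposure is made while exactly $z$ nodes are
known. Any exposure made at such a time hits a known node with conditional
probability $z/m$. Hence $\EE R\ge\EE[Z(Z-1)]/(2m)$, and
\[
\EE Z^2\le2jm+(1+2dm)\EE Z\le2jm+\tfrac12(1+2dm)^2+\tfrac12\EE Z^2 .
\]
So $\EE Z^2\le6jm+8d^2m^2$. By symmetry, the two probabilities are at most
$\EE Z/m$ and $\EE Z^2/m^2$. \hfill$\Box$

\medskip
Let $1\le h\le1/\rho$. If no directed cycle of the residual network can be
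reached from $A$, the flipped and unflipped trajectories agree after $m$ steps.
An attractor shift therefore requires one of two events:
\begin{itemize}
\item[(I)] some residual slot of a node of $A$ has an ancestor in $A$;
\item[(II)] a cycle disjoint from $A$ can be reached from $A$.
\end{itemize}

In case (II), let $w$ be the first node at which a path from $A$ meets the
cycle. It has at least two slots. Both $w$ and some node of $A$ are ancestors
of these slots, by paths that use no slot of $A\cup\{w\}$. We may thus regard
the slots of $w$ as free, and give $A\cup\{w\}$ new ordinary rules. Summing
Lemma 3 over $w$ and over the node of $A$, we obtain
\begin{equation}\label{II}
\PP({\rm II}\mid\text{record})\le8hm\sum_{j\ge2}p_j\Big(\frac jm+d^2\Big)
\le8hd\,(1+md^2).
\end{equation}
By (\ref{moments}), $\PP({\rm II})\le Ch\rho$.

Let $S$ be the total number of residual slots of $A$. Its conditional mean is
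$2hm/N$. The same replacement gives
\begin{equation}\label{I}
\PP({\rm I}\mid\text{record},S)\le3h\big(\sqrt{S/m}+d\big)\mathbf 1_{S\ge1}.
\end{equation}
The right side is at most $3hS(m^{-1/2}+d)$. Hence
\[
\PP({\rm I})\le\frac{6h^2}N\,\EE(\sqrt m+dm)\le\frac{Ch^2}{\rho N}
\le\frac{Chn_*}N\le Ch\rho .
\]
This proves the upper bounds in (a) and (b), the case $h>1/\rho$ being trivial.
Markov's inequality gives the upper bound in (c).

For (d), take $A=\{v\}$. If $S=0$, then $v$ belongs to the frozen core. Given
the record, $S$ is independent of (II). The probability that $v$ is active and
outside the core is therefore at most
\[
\PP({\rm I})+\EE\Big[\frac{2m}N\,8d(1+md^2)\Big]\le\frac C{\rho N}.
\]
Since $N\rho^2=N/n_*\to\infty$, this proves (d).

\subsection{Lower bounds}
A \emph{loop} is a directed cycle of nodes with one slot each, which copy or
negate their input. It is \emph{positive} if the number of negations is even.
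After exchanging the labels $0$ and $1$ at suitable nodes, a positive loop
rotates its contents and so conserves its number of ones (see
\cite{fretter08}). We look for a structure that changes this number by exactly
one.

A \emph{lasso} with source $v\in A$ and lengths $a,b\ge1$ consists of a path
$v=v_0\to\dots\to v_{a-1}$ and a cycle $w_0\to\dots\to w_{b-1}\to w_0$. These
nodes are distinct, and only $v$ lies in $A$. We require the following of their
residual rules.
\begin{itemize}
\item The node $v$ has no slot, and each $v_i$ and $w_i$ with $i\ge1$ has one.
\item The node $w_0$ has two slots, with sources $v_{a-1}$ and $w_{b-1}$ in
this order.
\item The table of $w_0$ is XOR or its negation, whichever makes the cycle
positive when the path transmits the constant value of $v$.
\end{itemize}
On any attractor the path is stationary, and the cycle acts as a positive loop.
Now flip any subset of $A$ that contains $v$. By (F), the lasso is unaffected
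by the rest of the network. A single pulse runs along the path and inverts
exactly one update of $w_0$. The conserved number changes by one and is
conserved again afterwards, so the attractor changes. In particular, the source
of a lasso is fragile.

We count lassos with $a,b\le L=\lceil1/\delta_h\rceil$. By Lemma 1, the
conditional mean number with a given source is
\begin{equation}
\mu_h(m)=\PP(B_u=0)\,\frac{p_2}{14m}\sum_{a,b\le L}p_1^{\,a+b-2}\,
\frac{(m-h)_{a+b-1}}{m^{a+b-1}} .
\end{equation}
On $E_h$ we have $\delta(u)\asymp\delta_h$, $h/m\le2\delta_h$ and
$L/m\le4\delta_h$. Each summand is a product of at most $4L$ factors in
$[1-C\delta_h,1]$, and is therefore of order one. Since $\PP(B_u=0)\ge1-2u$,
\begin{equation}\label{mu}
\mu_h(m)\asymp\delta_hL^2/x_h\asymp1/h_+\qquad\text{on }E_h .
\end{equation}

Condition further on the presence of one lasso $\Gamma$. Following slots
backwards from any node of its cycle recovers all of $\Gamma$. Following them
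from a node of its path never meets a node with two slots. Hence the cycle of
any other lasso is disjoint from $\Gamma$. The path of that lasso, read
backwards, uses new nodes until it meets $A$ or the path of $\Gamma$, and is
determined from then on. There are at most $h+L$ meeting points, and at most
$L^2$ choices for the numbers of new nodes in the path and the cycle. Each
choice contributes at most $p_2/m$ to the mean. On $E_h$, the expected number
of other lassos is thus at most
\[
(h+L)L^2p_2/m\le C(h+L)/h_+\le C .
\]
So if $X$ counts either all these lassos or those with a given source, then
\begin{equation}\label{second}
\EE(X^2\mid\text{record})\le C\,\EE(X\mid\text{record})\qquad\text{on }E_h .
\end{equation}
By the Cauchy--Schwarz inequality, (\ref{good}) and (\ref{mu}), a lasso exists
with probability at least $ch/h_+=c\min(1,h\rho)$. This completes (a) and (b).

\subsection{Typical networks}
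One protected set yields a lasso only with probability bounded away from zero.
To prove (c) we use the nested sets $A_h=\{1,\dots,h\}$. Fix a large
$\Lambda$, and let $h$ range over the integers in
$[\Lambda/\rho,\Lambda^2/\rho]$. Put $m_h=|U_{A_h}|$. Let $X_h$ count the
lassos for $A_h$ with source $h$ and lengths at most $\lceil1/\delta_h\rceil$.
Set
\[
Y_h=\frac{X_h}{h\,\mu_h(m_h)}\ \text{ on }E_h,\qquad Y_h=0\ \text{ otherwise}.
\]
By (\ref{good}), (\ref{mu}) and (\ref{second}),
\[
(1-C/\Lambda)/h\le\EE Y_h\le1/h,\qquad \EE Y_h^2\le C/h .
\]

We claim that $\EE\,Y_hY_g\le1/(hg)$ for $g<h$. Run the decimation with $A_h$
protected, and then continue with $A_g$ protected. In the second stage, a lasso
counted by $X_h$ loses its source and its path, and its cycle becomes a loop.
No node of a loop belongs to a lasso. Hence a lasso counted by $X_h$ and one
counted by $X_g$ have no node in common. Given the record of both stages,
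events on disjoint sets of nodes are independent. Lemma 1 gives
\[
\EE(X_hX_g\mid\text{record})\le\EE(X_h\mid\text{record})\,\mu_g(m_g).
\]
The record determines $m_h$ and $m_g$, so the claim follows.

Put $s=\sum_h1/h\ge\frac12\log\Lambda$. The Cauchy--Schwarz inequality now
gives
\[
\PP\Big(\sum_hY_h>0\Big)\ge\frac{(1-C/\Lambda)^2s^2}{s^2+Cs}
\ge1-\frac C{\log\Lambda}.
\]
With at least this probability, one of the first
$h_1=\lfloor\Lambda^2/\rho\rfloor$ nodes is fragile. By symmetry, the
conditional probability of that event given $N_{\rm fr}$ is at most
$h_1N_{\rm fr}/N$. Therefore
\[
\PP\big(N_{\rm fr}\le N\rho/(2\Lambda^2)\big)\le2C/\log\Lambda .
\]
Since $\Lambda$ can be arbitrarily large, this and (\ref{sandwich}) complete
the proof of Theorem 1. \hfill$\Box$

\section{Sensitivity of Highly Connected Nodes}
We now prescribe the in-degree of the flipped node. The other nodes are
generated as before.

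\medskip\noindent\textbf{Theorem 2.} {\itshape
If $v$ has $k$ inputs, then uniformly for $0\le k\le c_0N$,
\[
\PP(v\text{ is active})\asymp\rho+\sqrt{k/N}.
\]
The upper bound holds for all $k$.}

\medskip
The second term comes from a flip that returns to the hub through one of its
own inputs. The difficulty is that the other non-frozen inputs of the hub may
then erase it. We show that these inputs admit so many trajectories of short
period that the flip survives on one of them.

\medskip\noindent\textbf{Lemma 4.} {\itshape
There are constants $\eta,c_1,r_0>0$ with the following property. Suppose that
$d\sqrt m\le\eta$ and $r_0\le r\le m$, and take $r$ free slots in $\G$. With
probability at least $c_1$ there is an integer $T\ge1$ such that the network of
their ancestors has $4^T$ trajectories of period dividing $T$, and the sets of
words read by the free slots along these trajectories are pairwise disjoint.}

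\medskip\noindent\emph{Proof.}
Assume $\eta\le1$, and put $\lambda=\log r$ and $\tau=\lceil\sqrt{m/r}\rceil$.
The mean number of loops of length $b$ is $(m)_b\,p_1^b/(b\,m^b)$. This is at
most $b^{-1}e^{-b(b-1)/(2m)}$, and it is at least $c/b$ for $b\le\sqrt m$.

\emph{Loops that are read directly.} Let $Q$ count the loops with length in
$[\tau,\sqrt m]$ from which a path of one-slot nodes leads to the source of a
free slot. Condition on one loop with length $b$ in this range, and fix $\tau$
of its nodes. Let $X$ count the paths of lengths $1,\dots,\tau$ that start at
these nodes and continue through one-slot nodes outside the loop. Distinct
paths have distinct endpoints, and
\[
\EE X=\tau\sum_{a=1}^\tau(m-b)_a\,(p_1/m)^a\ge c\tau^2 .
\]
Given one path, any other is an initial part of it or continues through new
nodes from one of at most $2\tau$ points. Thus $\EE X^2\le3\tau^2\EE X$. By the
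Paley--Zygmund inequality, $X\ge cm/r$ with probability at least $c$. In that
case some endpoint is the source of a free slot with probability at least $c$.

Summing over $b$ gives $\EE Q\ge c\lambda$. Distinct loops are disjoint, so
$\EE Q^2\le C\lambda^2$. Hence $\PP(Q\ge c_2\lambda)\ge c_2$ for some constant
$c_2>0$. Let $T$ be the power of two in $(c_2\lambda/8,c_2\lambda/4]$. It is an
integer if $r_0$ is large.

\emph{Obstructions to period $T$.} Whether a set of $b$ nodes contains an
ancestor of the free slots does not depend on the rules of those nodes. By
Lemma 3 this has probability at most $6b\sqrt{r/m}$. The mean number of
ancestor loops with length divisible by $T$ is therefore at most
\[
\sum_{b\ge1,\ T\mid b}\min\big(1/b,\,6\sqrt{r/m}\big)\,e^{-b(b-1)/(2m)}
\le C\lambda/T\le C ,
\]
because the summand decreases in $b$. For a suitable constant $C_1$, there are
at most $C_1$ such loops except with probability at most $c_2/4$.

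By Lemma 3 again, the probability that some node with at least two slots lies
on a cycle is at most
\[
3m\sum_{j\ge2}p_j\big(\sqrt{j/m}+d\big)\le3(d\sqrt m+md^2)\le6\eta .
\]
Choose $\eta=c_2/24$. With probability at least $c_2/2$, all cycles are loops,
$Q\ge c_2\lambda$, and at most $C_1$ ancestor loops have length divisible by
$T$.

\emph{The trajectories.} Given such a wiring, the signs of the loops are
independent and fair. With probability at least $2^{-C_1-1}$, all ancestor
loops with length divisible by $T$ are positive, and so are at least
$Q/2\ge2T$ of the loops counted by $Q$.

A negative ancestor loop then has length $b=2^ib'$ with $b'$ odd and
$2^{i+1}\mid T$. A binary sequence with $y(t+2^i)=1-y(t)$ satisfies
$y(t+b)=1-y(t)$, so it defines a trajectory of this loop with period dividing
$T$. Fix one for each negative loop. Each positive loop has two complementary
fixed points. Any choice of them extends to a $T$-periodic trajectory of all
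the ancestors, since the remaining nodes form an acyclic graph.

Vary the choice on $2T$ positive loops counted by $Q$. Each of these choices
determines a time-independent bit at some free slot. The resulting $4^T$
trajectories therefore have disjoint sets of words. \hfill$\Box$

\medskip\noindent\emph{Proof of Theorem 2.}
Take $A=\{v\}$. The record does not depend on the rule of $v$, and given the
record $S$ is binomial with parameters $(k,m/N)$. By (\ref{I}), Jensen's
inequality and (\ref{moments}), $\PP({\rm I})\le3\sqrt{k/N}+C\rho$. Together
with (\ref{II}), this gives the upper bound.

Fix $\varepsilon\in(0,1]$ so small that $m\le\varepsilon n_*$ implies
$d\sqrt m\le\eta$. This is possible by (\ref{moments}). Let $K_0$ be a large
constant. Suppose first that $k\le K_0N/n_*$. Then $\sqrt{k/N}\le C\rho$, and
on $E_1$ the node $v$ has no residual slot with probability
$(1-m/N)^k\ge c$. The lasso argument gives the lower bound $c\rho$.

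Now let $k>K_0N/n_*$. By Lemma 2(c) and Chebyshev's inequality, with
probability at least $c$ we have
\[
\varepsilon n_*/2\le m\le\varepsilon n_*,\qquad km/(2N)\le S\le2km/N .
\]
Condition on such a record and such a value of $S$. For large $K_0$ and small
$c_0$, Lemma 4 applies with $r=S-1$. Fix a small constant $\theta\le c_1/12$
and put $\ell_0=\lfloor\theta\sqrt{m/S}\rfloor$. For small $c_0$ we have
$\ell_0\ge1$.

Choose a slot $s$ of $v$ and a length $\ell\le\ell_0$. Consider cycles $\Gamma$
of length $\ell$ that enter $v$ through $s$ and whose other nodes have one
slot. Their probabilities add up to
\[
(m-1)_{\ell-1}\,p_1^{\ell-1}/m^\ell\ge1/(2m).
\]
Condition on one such $\Gamma$. Regard the other $r$ slots of $v$ as free, and
give the nodes of $\Gamma$ new ordinary rules. By Lemmas 3 and 4, with
probability at least $c_1-6\ell\sqrt{S/m}\ge c_1/2$, the conclusion of Lemma 4
holds and no ancestor of the free slots lies in $\Gamma$. The replacement has
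then not affected these ancestors.

The events just described are disjoint for different pairs $(s,\Gamma)$,
because $s$ is the only slot of $v$ that has $v$ as an ancestor. Their total
probability is at least
\[
c_1S\ell_0/(4m)\ge c\sqrt{S/m}\ge c\sqrt{k/N}.
\]

The residual table of $v$ has not been examined and is still uniform. Each of
the $4^T$ trajectories presents at most $T$ words to the free slots. Together
with the two values of slot $s$, these select at most $2T$ table entries. With
probability at least $4^{-T}$, all these entries copy $s$, or all negate it,
whichever makes $\Gamma$ positive. Different trajectories use disjoint entries.
Hence some trajectory has this property with probability at least $1-e^{-1}$.

Consider the states in which the ancestors of the free slots lie on that
trajectory and the nodes outside $U_A$ have their assigned values. This set is
invariant, so it contains an attractor. It is also closed under the flip of
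$v$. On it $\Gamma$ acts as a positive loop, and flipping $v$ changes the
conserved number of ones. Thus $v$ is active. \hfill$\Box$

\section{Summary and Discussion}
We have proved the following for unbiased networks with $\langle k\rangle=2$.

(i) For every attractor of a typical network, $1-R_s$ has the order of the
inverse square root of the number of nodes outside the frozen core. For
$\gamma\le3$ the SFRBN has fewer such nodes than the RBN, and it has more
active nodes. At $\gamma=5/2$, for example, the two numbers are of order
$N^{1/2}$ and $N^{3/4}$. In the RBN both are of order $N^{2/3}$.

(ii) All but a vanishing fraction of the active nodes lie in the frozen core,
with probability tending to one.

(iii) The in-degree raises the order of the probability of being active exactly
when $k\gg N/n_*$. For a power law, the natural cutoff $N^{1/(\gamma-1)}$ lies
in this range exactly when $2<\gamma<4$. At $\gamma=3$, a hub with $N^{1/2}$
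inputs is active with probability of order $N^{-1/4}$, against
$(\log N/N)^{1/3}$ for an ordinary node.

Results (i) and (iii) give asymptotic laws for the excess of active nodes and
the sensitivity of hubs seen in \cite{kinoshita07}. Drossel and Greil
\cite{drossel09} attributed the latter to the abundance of hubs among the
relevant nodes, noting that a flip of a frozen node rarely matters. By (ii),
frozen nodes nevertheless cause almost all attractor shifts. Hubs cause few of
them in total. By Theorem 2, the mean number of active nodes with more than $K$
inputs is at most $CN\rho\,\PP(k>K)+C\sqrt N$, a small part of $N\rho$ when $K$
is large.

Some questions remain open. We have not determined the constant factors. The
lower bound $\sqrt{k/N}$ in Theorem 2 uses a specially chosen attractor, and we
have not proved it for the attractor reached from a random initial state. Our
wiring is uncorrelated, so any correlations produced by preferential attachment
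are not covered. Nor do we treat the chaotic case $\langle k\rangle=4$ that was
also simulated in \cite{kinoshita07}.

\end{document}
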